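\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper, total={15cm, 23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^n}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Diening's condition and the maximal operator]{A note on Diening's condition and weighted variable Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we solve Diening's problem of whether the uniform boundedness of averaging operators over disjoint cubes implies the boundedness of the maximal operator on a Musielak-Orlicz space. For weighted variable Lebesgue spaces, with an arbitrary weight and a measurable exponent bounded away from $1$ and $\infty$, the answer is positive in dimensions $n\ge2$. It is negative on the line, where we find the correct condition. For general Musielak-Orlicz spaces the answer is negative in every dimension.
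\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\varphi:\RN\times[0,\infty)\to[0,\infty)$ be measurable in the first variable and a Young function in the second. The Musielak-Orlicz space $L^\varphi$ consists of the measurable functions for which
\[
\|f\|_{L^\varphi}=\inf\Big\{\lambda>0:\int_{\RN}\varphi\big(x,|f(x)|/\lambda\big)\,dx\le1\Big\}
\]
is finite. For a family $\cE$ of pairwise disjoint sets of finite positive measure, a \emph{disjoint family} for short, we put
\[
T_\cE f=\sum_{E\in\cE}\av{|f|}_E\,\chi_E,\qquad \av{f}_E=\frac1{|E|}\int_Ef.
\]
Cubes have sides parallel to the axes, and null sets are ignored in inclusions and intersections. If $\cE$ consists of cubes then $T_\cE f\le Mf$, where $M$ is the Hardy-Littlewood maximal operator. This gives a necessary condition for the boundedness of $M$, which Diening \cite{Die} proposed as the counterpart of the $A_p$ condition. We need as well a variant of it on the line.

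\begin{definition}
We write $L^\varphi\in\cA$ if the operators $T_\cE$ are bounded on $L^\varphi$ uniformly over all disjoint families of cubes.

For $n\ge2$ let $\cB$ be the family of all cubes. For $n=1$ let $\cB$ consist of the intervals and of the sets $I\cup I'$, where $I,I'$ are disjoint intervals with $\operatorname{dist}(I,I')\le|I|=|I'|$. We write $L^\varphi\in\cA^+$ if the $T_\cE$ are bounded uniformly over all disjoint families $\cE\subset\cB$. Thus $\cA^+=\cA$ when $n\ge2$.
\end{definition}

The following cases are the basic ones. In them $p(\cdot)$ is a measurable function with $1<p_-\le p(x)\le p_+<\infty$, and $0<w<\infty$ a.e.

\begin{enumerate}
\item $\varphi(x,t)=t^pw(x)$, with constant $p$. Here $\cA$ is the $A_p$ condition, and it is sufficient for the boundedness of $M$ by Muckenhoupt's theorem \cite{Muc}.
\item $\varphi(x,t)=t^{p(x)}$. The sufficiency of $\cA$ is the main theorem of \cite{Die}. Testing one cube at a time is not enough \cite{Kop}.
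\item $\varphi(x,t)=(tw(x))^{p(x)}$. This is the weighted variable Lebesgue space $L^{p(\cdot)}_w$. Single cubes suffice when $p(\cdot)$ is log-H\"older continuous, locally and at infinity \cite{CDH,CFN}.
\end{enumerate}

Diening left open whether $\cA$ is sufficient in general, assuming that $\varphi$ and its conjugate satisfy the $\Delta_2$ condition. See \cite[Chapter 5]{DHHR} and \cite{Nie} for accounts of the subject. We know of no earlier answer, even in case (3). For general exponents the closest results concern duality. Lerner proved that the boundedness of $M$ passes from $L^{p(\cdot)}_w$ to its dual, first when $w^{p(\cdot)}\in A_\infty$ \cite{Ler17} and recently for all weights, as part of a theorem on concave Banach function spaces \cite{Ler26}. Those results take the boundedness of $M$ as a hypothesis.

Our first theorem settles case (3). A family $\cS$ of cubes from a dyadic lattice is $\eta$-sparse if its members $Q$ contain pairwise disjoint subsets of measure at least $\eta|Q|$. We write $A_\cS f=\sum_{Q\in\cS}\av{|f|}_Q\chi_Q$.

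\begin{theorem}\label{thm:main}
Let $p(\cdot)$ and $w$ be measurable, with $1<p_-\le p(x)\le p_+<\infty$ and $0<w<\infty$ a.e. The following are equivalent.
\begin{enumerate}
\item $M$ is bounded on $L^{p(\cdot)}_w(\RN)$.
\item $L^{p(\cdot)}_w(\RN)\in\cA$ if $n\ge2$, and $L^{p(\cdot)}_w(\mathbb R)\in\cA^+$ if $n=1$.
\item For each $\eta\in(0,1)$, the operators $A_\cS$ are bounded on $L^{p(\cdot)}_w(\RN)$ uniformly over all $\eta$-sparse families.
\end{enumerate}
\end{theorem}

The distinction between the dimensions, which is absent when $w=1$, cannot be avoided.

\begin{theorem}\label{thm:line}
Let $p(x)=2$, $w(x)=1$ for $x<0$, and $p(x)=3$, $w(x)=x^{1/6}$ for $x>0$. Then $L^{p(\cdot)}_w(\mathbb R)\in\cA$, but $M$ is not bounded on this space.
\end{theorem}

Our last result answers the general question in all dimensions.

\begin{theorem}\label{thm:counter}
Let $n\ge1$ and $1<q_0<q_1<\infty$. There is a non-negative $a\in L^1(\RN)$ such that, for
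\[
\varphi(x,t)=t^{q_1}+a(x)\,t^{q_0},
\]
we have $L^\varphi\in\cA$ and $M$ is not bounded on $L^\varphi$.
\end{theorem}

Since $\varphi(x,t)/t^{q_0}$ is non-decreasing in $t$ and $\varphi(x,t)/t^{q_1}$ is non-increasing, both $\varphi$ and its conjugate satisfy $\Delta_2$.

The proof of Theorem \ref{thm:main} starts from the method of Ombrosi, P\'erez, Rela and Rivera-R\'{\i}os \cite{OPRR}. They identified the Fujii-Wilson constant of a weight $v$, normalized by an arbitrary functional $Y(Q)$, with the norm of an embedding of $\BMO$ into a weighted $\BMO$ space. They prove the embedding by a sparse bound for $b-\av b_Q$, and they recover the condition on $v$ by testing it on $b=\log M(v\chi_Q)$. Embeddings of this kind into Banach function spaces were later studied in \cite{LLO}.

We carry out both steps on a whole disjoint family of cubes at once. It follows that the weight $\varphi(\cdot,t)$ and a dual weight satisfy reverse H\"older inequalities on $Q$ when $\int_Q\varphi(x,t)\,dx$ lies between a certain functional $Y(Q)$ and $1$, and that $Y$ is summable over disjoint cubes. Estimates with such an error term are due to Diening \cite{Die}; see also \cite{Ler17}.

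The difficulty is to sum the error over nested cubes. The arguments in \cite{Die,Ler17} exploit the power dependence on $t$ together with information at $t=1$, which is not available for a general weight. We extrapolate instead from two values of $t$ adapted to the cube, and this improves the error to $Y^{1+\theta}$. The improved error is summable over all dyadic cubes once a suitable small subcube is removed from each of them. For $n\ge2$ one can go around the removed subcube, and this is where the dimension matters.

Section \ref{sec:cons} contains consequences of Theorem \ref{thm:main}. Theorems \ref{thm:main} and \ref{thm:line} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:counter} in Section \ref{sec:counter}.

\section{Some consequences of the main results}\label{sec:cons}

In this section and the next one we use the notation
\[
\varphi(x,t)=(t\,w(x))^{p(x)},\qquad \varphi^*(x,t)=(t/w(x))^{p'(x)},\qquad \varphi(E,t)=\int_E\varphi(x,t)\,dx,
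\]
and similarly $\varphi^*(E,t)$. We write $X=L^{p(\cdot)}_w$ and $X^*=L^{p'(\cdot)}_{1/w}$, with norms $\|\cdot\|$ and $\|\cdot\|_*$. Their modulars are $\rho(f)=\int\varphi(x,|f|)\,dx$ and $\rho^*(g)=\int\varphi^*(x,|g|)\,dx$. We put $\kappa=\max\{p_+,(p_-)'\}$, so that $p(x),p'(x)\le\kappa$.

The following facts are standard \cite[Chapter 3]{DHHR} and hold for $X^*$ too. If $0<\|f\|<\infty$, then $\rho(f/\|f\|)=1$ and
\begin{equation}\label{eq:mod}
\min\{\|f\|,\|f\|^\kappa\}\le\rho(f)\le\max\{\|f\|,\|f\|^\kappa\}.
\end{equation}
For every measurable $f$,
\begin{equation}\label{eq:dual}
\|f\|\le\sup_{\|g\|_*\le1}\int|fg|\le2\|f\|.
\end{equation}

\subsection{Singular integrals}
Let $f$ be bounded with compact support and let $T$ be a Calder\'on-Zygmund operator. Then $Mf$ and $|Tf|$ are each bounded a.e.\ by a constant times a sum of boundedly many functions $A_\cS f$, with $\eta$-sparse families and $\eta$ depending only on $n$ \cite{LN}. Theorem \ref{thm:main} therefore gives the following.

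\begin{corollary}
If $X\in\cA^+$, in particular if $n\ge2$ and $X\in\cA$, then every Calder\'on-Zygmund operator satisfies $\|Tf\|\le C\|f\|$ for all bounded $f$ with compact support.
\end{corollary}

By \eqref{eq:dual}, the condition $\cA^+$ is the same for $X$ and $X^*$. So Theorem \ref{thm:main} also recovers the duality theorem of \cite{Ler26} for these spaces.

\subsection{A Muckenhoupt type condition}
As in \cite{Die}, the averaging condition can be written without test functions.

\begin{corollary}
$M$ is bounded on $X$ if and only if $w^{p(\cdot)}\in L^1_{loc}$ and there is $C\ge1$ such that, for all finite disjoint families $\cE\subset\cB$ and all $t_E>0$,
\[
\sum_{E\in\cE}\varphi(E,t_E)\le1\quad\Longrightarrow\quad
\sum_{E\in\cE}\varphi^*\Big(E,\frac{\varphi(E,t_E)}{t_E|E|}\Big)\le C.
\]
\end{corollary}

\begin{proof}
Necessity is \eqref{eq:dualsum} below. For sufficiency let $f$ be bounded with $\|f\|\le1$, and discard the sets $E$ on which $f$ vanishes. Put $N=\|T_\cE f\|$, $t_E=\av{|f|}_E/N$ and $s_E=\varphi(E,t_E)/(t_E|E|)$. Then
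\[
1=\sum_E\varphi(E,t_E)=\frac1N\int|f|\sum_Es_E\chi_E\le\frac{2C}{N}
\]
by \eqref{eq:mod} and \eqref{eq:dual}. Monotone convergence gives $X\in\cA^+$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The oscillation of the exponent}
The functional $Y$ of Section \ref{sec:Y} yields a restriction on the exponent that no weight can remove. Let $\omega(E)=\av{|1/p-\av{1/p}_E|}_E$.

\begin{corollary}
If $M$ is bounded on $L^{p(\cdot)}_w$ for some $w$, then there is $C>0$ such that $\sum_{E\in\cE}e^{-C/\omega(E)}\le1$ for every disjoint family $\cE\subset\cB$.
\end{corollary}

\begin{proof}
In the notation of Section \ref{sec:Y}, for $Y(E)<m<1$ we have
\[
\frac{\log v_{E,m}-\log v_{E,1}}{p(x)}=\log\frac{t(E,m)}{t(E,1)}+\frac{\log(1/m)}{p(x)}.
\]
Since $|\log v|\le v+\kappa v^*$, Lemma \ref{lem:Y} gives $\omega(E)\log(1/m)\le C$. Hence $e^{-C/\omega(E)}\le Y(E)$, and we conclude by \eqref{eq:Ysum}.
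\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Sections \ref{sec:BMO}--\ref{sec:end} we assume that $X\in\cA^+$. We have $\int(T_\cE f)|g|=\int|f|\,T_\cE g$. So by \eqref{eq:dual} there is a common bound $A\ge1$ for the operators $T_\cE$, $\cE\subset\cB$, on $X$ and on $X^*$. Implicit constants depend only on $n$, $\kappa$ and $A$.

Averaging the characteristic function of $Q\cap\{1/k\le w\le k\}$, for $k$ large, shows that $\chi_Q\in X\cap X^*$ for every cube $Q$. In particular $\varphi(E,t)$ and $\varphi^*(E,t)$ are finite for $E\in\cB$.

\subsection{An embedding of $\BMO$}\label{sec:BMO}
The two lemmas of this section hold for $X^*$ as well. We begin with a John-Nirenberg inequality along disjoint families.

\begin{lemma}\label{lem:JN}
There is $\delta>0$ such that, for every finite disjoint family of cubes $\{Q\}$, all $t_Q\ge0$ and all functions $b^Q$ with $\|b^Q\|_{\BMO}\le1$,
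\[
\Big\|\sum_Qt_Q\,e^{\delta|b^Q-\av{b^Q}_Q|}\chi_Q\Big\|\lesssim\Big\|\sum_Qt_Q\chi_Q\Big\|.
\]
\end{lemma}

\begin{proof}
Fix $Q$ and write $b=b^Q$. The only cube of generation $0$ is $Q$. Given $P$ of generation $j$, the cubes of generation $j+1$ inside $P$ are the maximal dyadic subcubes $P'$ with $\av{|b-\av b_P|}_{P'}>2$. They cover at most half of $P$ and satisfy $|\av b_{P'}-\av b_P|\le2^{n+1}$. On the rest of $P$ we have $|b-\av b_P|\le2$ a.e. If $G_j^Q$ is the union of the cubes of generation $j$, it follows that
\begin{equation}\label{eq:sparseb}
|b-\av b_Q|\le2^{n+1}(j+1)\qquad\text{a.e.\ on }G_j^Q\setminus G_{j+1}^Q.
\end{equation}

Let $F_j=\sum_Qt_Q\chi_{G_j^Q}$. The cubes of generation $j$ of all the $Q$ form a disjoint family, and averaging $F_j-F_{j+1}$ over it gives at least $F_j/2$. Hence $\|F_j-F_{j+1}\|\ge\|F_j\|/(2A)$. If we normalize so that $\|F_j\|=1$, then \eqref{eq:mod} gives
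\[
\|F_{j+1}\|^\kappa\le\rho(F_{j+1})=1-\rho(F_j-F_{j+1})\le1-(2A)^{-\kappa}.
\]
Thus $\|F_j\|\le\beta^j\|F_0\|$ with $\beta=(1-(2A)^{-\kappa})^{1/\kappa}<1$. By \eqref{eq:sparseb}, the norm to be estimated is at most $\sum_{j\ge0}e^{2^{n+1}\delta(j+1)}\beta^j\|F_0\|$. The series converges for small $\delta$.
\end{proof}

We now test this embedding as in \cite{OPRR}. The conclusion goes back to \cite{Die}.

\begin{lemma}\label{lem:RH}
There is $r>1$ with the following property. If $\cE\subset\cB$ is a finite disjoint family, $t_E>0$, $L\ge1$ and $\sum_E\varphi(E,t_E)\le L$, then
\[
\sum_{E\in\cE}|E|\,\av{\varphi(\cdot,t_E)^r}_E^{1/r}\lesssim L^\kappa.
\]
\end{lemma}

\begin{proof}
If $E=I\cup I'$, its term is at most twice the sum of the terms corresponding to $I$ and $I'$. So we may assume that $\cE$ consists of cubes.

For $Q\in\cE$ put $u=\varphi(\cdot,t_Q)$ and $b^Q=c_n^{-1}\log M(u\chi_Q)$. By the theorem of Coifman and Rochberg \cite{CR}, $\|b^Q\|_{\BMO}\le1$ for a suitable $c_n$. The inequalities of Jensen and Kolmogorov give
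\[
c_n\av{b^Q}_Q\le2\log\av{M(u\chi_Q)^{1/2}}_Q\le\log(C_n\av u_Q).
\]
Let $r=1+\delta/c_n$. Since $p(x)\ge1$ and $M(u\chi_Q)\ge u$ a.e.\ on $Q$, we have there
\[
\varphi\big(x,t_Qe^{\delta|b^Q-\av{b^Q}_Q|}\big)\ge u\,e^{\delta|b^Q-\av{b^Q}_Q|}\ge u\Big(\frac{u}{C_n\av u_Q}\Big)^{r-1}.
\]
Lemma \ref{lem:JN} and \eqref{eq:mod} now yield $\sum_Q|Q|\av{u^r}_Q\av u_Q^{1-r}\lesssim L^\kappa$. Finally, $\av{u^r}_Q^{1/r}\le\av{u^r}_Q\av u_Q^{1-r}$ because $\av u_Q\le\av{u^r}_Q^{1/r}$.
\end{proof}

\subsection{The functional $Y$}\label{sec:Y}
For $E\in\cB$ and $m>0$ let $t=t(E,m)$ be the unique solution of $\varphi(E,t)=m$. With $\lambda=m/|E|$, put
\[
v_{E,m}=\frac{\varphi(\cdot,t)}{\lambda},\qquad v_{E,m}^*=\frac{\varphi^*(\cdot,\lambda/t)}{\lambda}=v_{E,m}^{\,1-p'(\cdot)},
\]
and let $D(E,m)$ be the larger of $\av{v_{E,m}^r}_E^{1/r}$ and $\av{(v^*_{E,m})^r}_E^{1/r}$. The exponent $r$ is that of Lemma \ref{lem:RH}.

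\begin{lemma}\label{lem:Y}
There is a functional $Y:\cB\to[0,\frac14]$ such that $D(E,m)\lesssim1$ whenever $Y(E)<m\le1$, and
\begin{equation}\label{eq:Ysum}
\sum_{E\in\cE}Y(E)\le\frac14\qquad\text{for every disjoint family }\cE\subset\cB.
\end{equation}
\end{lemma}

\begin{proof}
Let $\cE$ be finite and disjoint, and let $m_E>0$ satisfy $\sum_Em_E\le1$. Write $t_E=t(E,m_E)$ and $\lambda_E=m_E/|E|$. The function $g=\sum_Et_E^{-1}\varphi(\cdot,t_E)\chi_E$ satisfies $\rho^*(g)=\sum_Em_E\le1$ and $T_\cE g=\sum_E(\lambda_E/t_E)\chi_E$. Therefore
\begin{equation}\label{eq:dualsum}
\sum_E\varphi^*(E,\lambda_E/t_E)\le A^\kappa.
\end{equation}
Applying Lemma \ref{lem:RH} in $X$ and in $X^*$, we find $C_0=C_0(n,\kappa,A)$ such that
\begin{equation}\label{eq:C0}
\sum_Em_E\,D(E,m_E)\le C_0.
\end{equation}

Define
\[
Y(E)=\sup\{m\in(0,1]:D(E,m)>4C_0\},\qquad\sup\emptyset=0.
\]
Suppose that \eqref{eq:Ysum} fails. Then there are finitely many disjoint sets $E$ and numbers $m_E\le1$ with $D(E,m_E)>4C_0$ and $\sum m_E>\frac14$. Some subfamily has $\frac14\le\sum m_E\le1$, and this contradicts \eqref{eq:C0}.
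\end{proof}

Next we improve the error from $Y$ to $Y^{1+\theta}$. Fix $\theta\in(0,1]$ with $(1+\kappa\theta)^2\le r$. We call $\lambda$ \emph{admissible} for $E\in\cB$ if
\[
Y(E)^{1+\theta}<\lambda|E|\le1.
\]

\begin{lemma}\label{lem:extra}
There are $s,\gamma>1$, depending only on $n,\kappa,A$, and numbers $\tau(E,\lambda)>0$, defined when $\lambda$ is admissible for $E$, with the following properties.
\begin{enumerate}
\item For all $f,g\ge0$, with $\tau=\tau(E,\lambda)$,
\begin{align*}
\av{f^\gamma}_E&\lesssim\tau^\gamma\Big(1+\lambda^{-1/s}\av{\varphi(\cdot,f)^{1/s}}_E\Big),\\
\av{g^\gamma}_E&\lesssim(\lambda/\tau)^\gamma\Big(1+\lambda^{-1/s}\av{\varphi^*(\cdot,g)^{1/s}}_E\Big).
\end{align*}
\item If $K,K'$ are cubes of the same size, $|K\cap K'|\ge|K|/2$, and $\lambda$ is admissible for both, then $\tau(K,\lambda)\approx\tau(K',\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
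Let $m_0=(\lambda|E|)^{1/(1+\theta)}$ and $m_1=1$. Both belong to $(Y(E),1]$. Write $v_i=v_{E,m_i}$ and $v_i^*=v^*_{E,m_i}$, and set
\[
\tau=t(E,m_0)^{1+\theta}\,t(E,m_1)^{-\theta},\qquad v=\varphi(\cdot,\tau)/\lambda,\qquad v^*=v^{1-p'(\cdot)}.
\]
We have $\lambda=(m_0/|E|)^{1+\theta}(m_1/|E|)^{-\theta}$, and $\varphi(x,t)$ is a power of $t$ times a function of $x$. Hence $v=v_0^{1+\theta}v_1^{-\theta}$, that is,
\[
v=v_0^{1+\theta}(v_1^*)^{\theta(p-1)},\qquad v^*=(v_0^*)^{1+\theta}v_1^{\theta(p'-1)}.
\]
Put $r_1=1+\kappa\theta$ and $W=\max\{1,v_0,v_0^*,v_1,v_1^*\}$. Then $v,v^*\le W^{r_1}$, and $\av{W^r}_E\lesssim1$ by Lemma \ref{lem:Y}. Since $r_1^2\le r$,
\begin{equation}\label{eq:vv}
\av{v^{r_1}}_E+\av{(v^*)^{r_1}}_E\lesssim1.
\end{equation}

Let $\varepsilon=(1-1/r_1)/\kappa$, $s=1+\varepsilon/2$ and $1/\gamma=1-\varepsilon/2$. Then
\[
\frac sp+\frac1{r_1p'}=1+\frac{s-1}p-\frac{1-1/r_1}{p'}\le\frac1\gamma,
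\]
and the same is true with $p$ and $p'$ interchanged. We have the pointwise identities
\[
\frac f\tau=\Big(\frac{\varphi(\cdot,f)}\lambda\Big)^{1/p}(v^*)^{1/p'},\qquad
\frac{\tau g}\lambda=\Big(\frac{\varphi^*(\cdot,g)}\lambda\Big)^{1/p'}v^{1/p}.
\]
The first one gives $(f/\tau)^\gamma\le\max\{1,(\varphi(\cdot,f)/\lambda)^{1/s},(v^*)^{r_1}\}$, and the second gives the analogous bound for $(\tau g/\lambda)^\gamma$. Averaging over $E$ and using \eqref{eq:vv} proves (1).

For (2), let $v$ and $\tilde v$ be the functions associated with $K$ and $K'$. By \eqref{eq:vv} there is a point $x\in K\cap K'$ at which $v,v^*,\tilde v,\tilde v^*$ are all $\lesssim1$. Then $v(x)\approx1\approx\tilde v(x)$. Since $v(x)/\tilde v(x)=(\tau(K,\lambda)/\tau(K',\lambda))^{p(x)}$, we are done.
\end{proof}

\subsection{Removing a subcube}
For a cube $P$ let $\mu(P)$ be the supremum of $\sum_{E\in\cE}Y(E)$ over the disjoint families $\cE\subset\cB$ of subsets of $P$. Then $\mu(P)\le\frac14$, and $\mu(P)$ is at least the sum of the values of $\mu$ on the dyadic children of $P$. Moreover, if $H\subset P$ is a cube,
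\begin{equation}\label{eq:hole}
Y(E)\le\mu(P)-\mu(H)\qquad\text{for all }E\in\cB\text{ with }E\subset P\setminus H.
\end{equation}
For each $P$ choose a child $P^{(1)}$ on which $\mu$ is largest. Put $P^{(0)}=P$ and $P^{(j+1)}=(P^{(j)})^{(1)}$.

\begin{lemma}\label{lem:tele}
For every dyadic lattice $\cD$ and every $J\ge1$,
\[
\sum_{P\in\cD}\big(\mu(P)-\mu(P^{(J)})\big)^{1+\theta}\le\frac{J^{1+\theta}}\theta.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\mu(P)$ and $\alpha_1=\mu(P^{(1)})$. The sum of $\mu(P')^{1+\theta}$ over the children $P'$ of $P$ is at most $\alpha_1^\theta\alpha$. By concavity of $t^\theta$,
\[
\mu(P)^{1+\theta}-\sum_{P'}\mu(P')^{1+\theta}\ge\alpha(\alpha^\theta-\alpha_1^\theta)\ge\theta\alpha^\theta(\alpha-\alpha_1)\ge\theta(\alpha-\alpha_1)^{1+\theta}.
\]
Summed over the dyadic subcubes of any $P_0\in\cD$, the left-hand side telescopes to at most $\mu(P_0)^{1+\theta}\le1$. Finitely many cubes of $\cD$ always have a common ancestor, so the case $J=1$ follows.

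For general $J$, H\"older's inequality gives
\[
\big(\mu(P)-\mu(P^{(J)})\big)^{1+\theta}\le J^\theta\sum_{j=0}^{J-1}\big(\mu(P^{(j)})-\mu(P^{(j+1)})\big)^{1+\theta},
\]
and each map $P\mapsto P^{(j)}$ is injective on $\cD$.
\end{proof}

The next lemma is the only step in which $n=1$ and $n\ge2$ behave differently.

\begin{lemma}\label{lem:geom}
Let $Q$ and $H\subset3Q$ be cubes, with $H$ smaller than $Q$. Let $f,g\ge0$ and $\Phi=\varphi(\cdot,f)+\varphi^*(\cdot,g)$, and suppose that $\int\Phi\le\frac14$. Put
\[
\lambda=\av{\Phi^{1/s}}_{3Q}^s+\frac{(\mu(3Q)-\mu(H))^{1+\theta}}{|Q|}.
\]
Then
\[
\av{f^\gamma\chi_{Q\setminus H}}_Q^{1/\gamma}\,\av{g^\gamma\chi_{Q\setminus H}}_Q^{1/\gamma}\lesssim\lambda.
\]
\end{lemma}

\begin{proof}
We may assume that $\Phi$ does not vanish a.e.\ on $Q$. Note that $\lambda|Q|\le\frac12$. By \eqref{eq:hole}, $\lambda$ is admissible for every $E\in\cB$ with $E\subset3Q\setminus H$ and $|Q|\le|E|\le2|Q|$. For such $E$, Lemma \ref{lem:extra}(1) gives
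\begin{equation}\label{eq:onE}
\av{f^\gamma}_E^{1/\gamma}\lesssim\tau(E,\lambda),\qquad\av{g^\gamma}_E^{1/\gamma}\lesssim\lambda/\tau(E,\lambda).
\end{equation}

Write $Q=\prod_i[a_i,a_i+\ell]$ and $H=\prod_i[h_i,h_i+\ell']$, with $\ell'<\ell$. Call $y\in[-\ell,\ell]^n$ \emph{free} if $Q+y\subset3Q\setminus H$. This happens exactly when
\begin{equation}\label{eq:free}
y_i\notin(h_i-a_i-\ell,\;h_i-a_i+\ell')\quad\text{for some }i.
\end{equation}
If $x\in Q$ and $x_i>h_i+\ell'$, then $y=\max\{0,h_i+\ell'-a_i\}\,e_i$ is free and $x\in Q+y$. The case $x_i<h_i$ is symmetric. Hence $Q\setminus H$ is covered by at most $2n$ cubes $Q+y$ with $y$ free.

Let $n=1$. Either one of these intervals covers $Q\setminus H$, or they are the two intervals of length $\ell$ adjacent to $H$. In the latter case their union belongs to $\cB$. In both cases the lemma follows from \eqref{eq:onE}.

Let $n\ge2$. The interval in \eqref{eq:free} has length less than $2\ell$. So the set of free points is a union of closed convex slabs of the form $\{y\in[-\ell,\ell]^n:y_i\in I\}$, with at least one nonempty slab for each direction $i$. Two nonempty slabs with different directions intersect. Since there are at least two directions, any two free points are joined by at most three segments consisting of free points.

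Divide each segment into $4n$ equal steps. Consecutive translates of $Q$ then overlap in a proportion at least $(1-\frac1{2n})^n\ge\frac12$. By Lemma \ref{lem:extra}(2), the numbers $\tau(Q+y,\lambda)$, $y$ free, are all comparable to a single number $\tau$. Adding \eqref{eq:onE} over the covering cubes, we bound the two factors in the statement by $C\tau$ and $C\lambda/\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
For disjoint $\cE\subset\cB$ we have $T_\cE f\le\frac32Mf$, so (1) implies (2). The sparse bound for $M$ recalled in Section \ref{sec:cons} and monotone convergence show that (3) implies (1).

Assume (2), that is, $X\in\cA^+$. Let $\cS$ be an $\eta$-sparse family in a lattice $\cD$, and let $f,g\ge0$ satisfy $\|f\|,\|g\|_*\le\frac18$. By \eqref{eq:dual} it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{Q\in\cS}|Q|\av f_Q\av g_Q\lesssim\eta^{-1}.
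\end{equation}
The function $\Phi$ of Lemma \ref{lem:geom} satisfies $\int\Phi\le\frac14$, by \eqref{eq:mod}.

Fix $Q\in\cS$. For $J\ge2$ put
\[
H_J=(3Q)^{(J)},\qquad U_J=Q\setminus H_J,\qquad d_J(Q)=\mu(3Q)-\mu(H_J).
\]
Let $U_1=\emptyset$ and $R_J=U_J\setminus U_{J-1}$. The cubes $H_J$ are smaller than $Q$, the sets $U_J$ increase to $Q$, and $|R_J|\lesssim2^{-nJ}|Q|$. Therefore
\[
\int_Qf\int_Qg\le\sum_{J\ge2}\Big(\int_{R_J}f\int_{U_J}g+\int_{U_J}f\int_{R_J}g\Big).
\]
Since $R_J\subset U_J$, H\"older's inequality and Lemma \ref{lem:geom} yield
\begin{equation}\label{eq:oneQ}
|Q|\av f_Q\av g_Q\lesssim|Q|\av{\Phi^{1/s}}_{3Q}^s+\sum_{J\ge2}2^{-nJ/\gamma'}d_J(Q)^{1+\theta}.
\end{equation}

By sparseness and the boundedness of $M$ on $L^s(\RN)$,
\[
\sum_{Q\in\cS}|Q|\av{\Phi^{1/s}}_{3Q}^s\le\eta^{-1}\int M(\Phi^{1/s})^s\lesssim\eta^{-1}.
\]
By the three lattice theorem \cite{LN}, the family $\{3Q:Q\in\cD\}$ is the union of $3^n$ dyadic lattices. Lemma \ref{lem:tele} then gives
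\[
\sum_{Q\in\cS}\sum_{J\ge2}2^{-nJ/\gamma'}d_J(Q)^{1+\theta}\le\frac{3^n}\theta\sum_{J\ge2}2^{-nJ/\gamma'}J^{1+\theta}\lesssim1.
\]
Summing \eqref{eq:oneQ} over $\cS$ we obtain \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{thm:line}}
Here
\[
\|f\|\approx\|f\|_{L^2(-\infty,0)}+\|f\|_{L^3((0,\infty),\,x^{1/2}dx)}.
\]
Since $|x|^{1/2}\in A_3$, averaging over disjoint intervals, each contained in one of the half-lines, is uniformly bounded. A disjoint family has at most one other interval $I$, and $I\subset[-\ell,\ell]$ with $\ell=|I|$. We have
\[
\|\chi_I\|\lesssim\ell^{1/2}+\Big(\int_0^\ell x^{1/2}dx\Big)^{1/3}\lesssim\ell^{1/2},\qquad
\|\chi_I\|_*\lesssim\ell^{1/2}+\Big(\int_0^\ell x^{-1/4}dx\Big)^{2/3}\lesssim\ell^{1/2}.
\]
By \eqref{eq:dual}, $\av{|f|}_I\|\chi_I\|\lesssim\|f\|$. Thus $X\in\cA$.

The function $f(x)=(x\log(1/x))^{-1/2}\chi_{(0,1/2)}(x)$ belongs to $X$. For small $x>0$,
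\[
Mf(-x)\ge\frac1{2x}\int_{x/2}^xf\gtrsim(x\log(1/x))^{-1/2}.
\]
So $Mf\notin L^2(-\infty,0)$. \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

In this section implicit constants depend on $n,q_0,q_1$. We arrange an error of the same size at every stage of a Cantor construction. The maximal operator collects all these errors, while a disjoint family of cubes collects only a bounded amount in total.

Let $\Omega_0=[0,1]^n$. Suppose that $\Omega_k$ is a finite union of disjoint closed cubes of side $\ell_k$, its \emph{components}. Divide each component into equal cubes of side $2^{-k-2}\ell_k$, its \emph{cells}. Let $\Omega_{k+1}$ be the union of the cubes obtained by shrinking each cell about its center by the factor $4^{-k-1}$. Put
\[
t_k=|\Omega_k|^{-1/q_1},\qquad\nu_k(E)=\frac{|E\cap\Omega_k|}{|\Omega_k|},\qquad
a=\sum_{k\ge1}t_k^{q_1-q_0}\chi_{\Omega_k}.
\]
Then $t_k/t_{k-1}=4^{kn/q_1}$ and $\int a=\sum_{k\ge1}t_k^{-q_0}<\infty$. Also,
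\[
\|f\|_{L^\varphi}\approx\|f\|_{L^{q_1}}+\|f\|_{L^{q_0}(a\,dx)}.
\]

\begin{lemma}\label{lem:cantor}
Let $\{Q\}$ be a finite disjoint family of cubes, and let $k(Q)\ge1$ be integers with $Q\not\subset\Omega_{k(Q)}$. Then
\[
\sum_Q\nu_{k(Q)}(Q)\le2^n+2n.
\]
\end{lemma}

\begin{proof}
Let $N=\max_Qk(Q)$. For $k\le N$ the measures $\nu_k$ and $\nu_N$ agree on the cells of $\Omega_k$. Let $B_k$ be the set of points of $\Omega_k$ at distance less than $2^{-k}\ell_k$ from the boundary of their component. Then $\nu_k(B_k)\le2n2^{-k}$.

Let $k=k(Q)$ and let $P$ be a component of $\Omega_k$. Suppose that $Q$ contains a point $x\in P\setminus B_k$. Since $Q\not\subset P$, the side of $Q$ is at least $2^{-k}\ell_k$. In each coordinate $P$ extends at least $2^{-k}\ell_k$ on both sides of $x$. So every side of the box $Q\cap P$ has length at least $2^{-k}\ell_k$, which is four times the side of a cell. The cells contained in $Q\cap P$ therefore fill a proportion at least $2^{-n}$ of it, and $\nu_k(Q\cap P)\le2^n\nu_N(Q\cap P)$.

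If there is no such point, then $Q\cap P\subset B_k$. Summing over $P$ we get
\[
\nu_k(Q)\le2^n\nu_N(Q)+\nu_k(Q\cap B_k).
\]
The cubes $Q$ are disjoint, so the sum over $Q$ is at most $2^n+\sum_{k\ge1}\nu_k(B_k)\le2^n+2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We first show that $L^\varphi\in\cA$. Let $\|f\|_{L^{q_1}}\le1$ and $\|f\|_{L^{q_0}(a\,dx)}\le1$. By monotone convergence it is enough to consider a finite disjoint family $\cE$ of cubes. Put $y_Q=\av{|f|}_Q$. Jensen's inequality gives $\|T_\cE f\|_{L^{q_1}}^{q_1}=\sum_Q|Q|y_Q^{q_1}\le1$. It remains to bound
\[
\int(T_\cE f)^{q_0}a=\sum_{Q\in\cE}\sum_{k\ge1}t_k^{q_1-q_0}\,y_Q^{q_0}\,|Q\cap\Omega_k|.
\]
We split the terms into three groups.

The terms with $Q\subset\Omega_k$ add up to at most $\sum_kt_k^{q_1-q_0}\int_{\Omega_k}|f|^{q_0}\le1$, again by Jensen's inequality.

Since $t_k$ grows at least geometrically, the terms with $t_k\le y_Q$ add up to at most $C\sum_Q|Q|y_Q^{q_1}\le C$.

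In the remaining terms $Q\not\subset\Omega_k$ and $t_k>y_Q$. Each of them equals $(y_Q/t_k)^{q_0}\nu_k(Q)$. For fixed $Q$ their sum is thus at most
\[
C\sup\{\nu_k(Q):k\ge1,\ Q\not\subset\Omega_k\}.
\]
Choosing $k(Q)$ so that half of this supremum is attained, Lemma \ref{lem:cantor} bounds the sum over $Q$. Hence $L^\varphi\in\cA$.

Now let $Z_k$ be the union of the sets $2P\setminus P$ over the components $P$ of $\Omega_k$, and put
\[
f=\sum_{k\ge1}k^{-1/q_0}\,t_k\,\chi_{Z_k}.
\]
We have $Z_k\subset\Omega_{k-1}\setminus\Omega_k$, so these sets are disjoint and $a\lesssim t_{k-1}^{q_1-q_0}$ on $Z_k$. Moreover $|Z_k|\le2^nt_k^{-q_1}$. Consequently
\[
\int f^{q_1}\lesssim\sum_{k\ge1}k^{-q_1/q_0}<\infty,\qquad
\int f^{q_0}a\lesssim\sum_{k\ge1}\Big(\frac{t_{k-1}}{t_k}\Big)^{q_1-q_0}<\infty,
\]
and $f\in L^\varphi$. On the other hand, averaging over $2P$ shows that $Mf\ge\frac12k^{-1/q_0}t_k$ on $\Omega_k$. Therefore
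\[
\int(Mf)^{q_0}a=\sum_{k\ge1}t_k^{q_1-q_0}\int_{\Omega_k}(Mf)^{q_0}\ge2^{-q_0}\sum_{k\ge1}\frac1k=\infty,
\]
and $Mf\notin L^\varphi$.
\end{proof}

\end{document}
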